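# Finite stages and global semantic typing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leivant's Canonicity Theorem says that an equational program over inductive and coinductive data has a type operationally exactly when it has that type in all its correct models. We give a short proof, based on the fact that every type of a data-system is the pointwise limit of its finite stages. Inductive and coinductive types differ only at stage 0, so one induction on the natural numbers handles both. The same fact yields Leivant's second main theorem, the faithful arithmetical interpretation of intrinsic theories, without König's Lemma.

*Key words:* coinductive types, equational programs, intrinsic theories, finite stages.

## 1. Introduction

### 1.1. A motivation: one argument for two kinds of types

An equational program can be run on finite or infinite trees. It can also be read as a first-order theory, whose models may contain much besides trees. Leivant [6] showed that the two readings give a program the same types, for data defined by any sequence of inductive and coinductive definitions. He also showed that the first-order theory of such data is interpretable in a conservative extension of Peano Arithmetic (PA). We know of no proofs other than those of [6] and its conference version.

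In [6] least and greatest fixpoints are treated separately. The core of the first theorem is the comparison of the types of an arbitrary model with those of the canonical one. This takes four closure arguments, one for each inclusion and each kind of fixpoint. The second theorem uses finite derivations for inductive types. For coinductive types it uses a tree whose nodes are partial typing trees, together with Weak König's Lemma.

We replace all of these by one lemma, which says that both fixpoints are limits of the same recurrence (Lemma 2.1). The comparison of models becomes an induction on the stage number. The interpretation is the same lemma read inside arithmetic.

The ingredients are classical. Closure of fixpoints at stage $\omega$ is familiar from logic programming [1], including over infinite terms [8, Ch. 6]. Testing a program in its term model is Leivant's method for inductive data [5]. We use that ordinary term model in place of the observational quotient of [6]. We also use the confluence of orthogonal rewriting [9] to justify two steps that [6] takes for granted, and we include its short proof.

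One definition of [6] needs repair. Its description of a program's input is too weak to support pattern matching, and under a literal reading the Canonicity Theorem is false (§3.2). We describe inputs by constructor equations, as Leivant and Ramyaa did earlier [7]. Outputs are observed as in [6], and all data-systems and arities are covered.

Section 2 introduces data-systems and their stages, and §3 introduces programs. The Canonicity Theorem is proved in §4. Section 5 recalls intrinsic theories, §6 interprets them, and §7 draws a corollary. The last three sections do not depend on §§3–4.

## 2. Data systems

### 2.1. Hyper-terms and types

Fix constructors $\mathbf c_1,\dots,\mathbf c_k$ of maximal arity $m$. As in [6], one of them, $\mathtt o$, is nullary. A *hyper-term* is a finite or infinite ordered tree of constructors that respects their arities. Its nodes are words over $\{1,\dots,m\}$: the root is $\varepsilon$, and the children of $\alpha$ are $\alpha1,\dots,\alpha r$. A structure is *separated* if its constructors are injective and have pairwise disjoint ranges. The hyper-terms form a separated structure $H$.

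A *data-system* $\mathcal D$ is a finite list of *bundles*. A bundle is a finite tuple $\vec D$ of unary predicates, called *types*, and is declared inductive or coinductive. Each type $D$ has finitely many *clauses* $\mathbf c(Q_1,\dots,Q_r)$, where $\mathbf c$ is an $r$-ary constructor and each $Q_i$ is in the same bundle or an earlier one. (Some examples in [6] also list an earlier type as an alternative. This abbreviates the clauses of that type.)

A bundle determines a monotone operator $\Phi$ on tuples of sets:

$$\Phi_D[\vec X](x)\;\equiv\bigvee_{\mathbf c(\vec Q)\text{ a clause of }D}\exists\vec y\;\Big(x=\mathbf c(\vec y)\wedge\bigwedge_i X_{Q_i}(y_i)\Big),$$

where $X_Q$ stands for $Q$ itself when $Q$ is earlier.

A structure is *$\mathcal D$-correct* if it is separated and, among tuples of subsets of its universe,

- each inductive bundle denotes the least $\vec X$ with $\Phi[\vec X]\subseteq\vec X$;
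- each coinductive bundle denotes the greatest $\vec X$ with $\vec X\subseteq\Phi[\vec X]$.

### 2.2. Finite stages

Consider a bundle and a separated structure in which the earlier types are already interpreted. For $D$ in the bundle, let $D^0$ be empty in the inductive case and the whole universe in the coinductive case. Put $D^{n+1}=\Phi_D[\vec D^{\,n}]$, and let $Q^n=Q$ for earlier $Q$. By separation,

$$D^{n+1}(\mathbf c(a_1,\dots,a_r))\iff\bigvee_{\vec Q\,:\;\mathbf c(\vec Q)\text{ a clause of }D}\;\bigwedge_i Q_i^n(a_i).\tag{1}$$

Let $D^\infty$ be $\bigcup_nD^n$ in the inductive case and $\bigcap_nD^n$ in the coinductive case.

**Lemma 2.1 (Stages).** *$\Phi[\vec D^\infty]=\vec D^\infty$. For an inductive bundle, $\Phi[\vec X]\subseteq\vec X$ implies $\vec D^\infty\subseteq\vec X$. For a coinductive bundle, $\vec X\subseteq\Phi[\vec X]$ implies $\vec X\subseteq\vec D^\infty$.*

*Proof.* By induction on $n$, the stages increase (respectively, decrease). So for each $a$, the statement $D^n(a)$ agrees with $D^\infty(a)$ for all large $n$. Only finitely many such statements occur in (1). Taking $n$ large therefore gives the fixpoint equation at $\mathbf c(\vec a)$. At an element outside the ranges of the constructors, both sides of that equation are false.

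Finally, the hypothesis on $\vec X$ gives $\vec D^{\,n}\subseteq\vec X$ (respectively, $\vec X\subseteq\vec D^{\,n}$) by induction on $n$. ∎

Thus a separated structure has exactly one correct expansion, obtained by setting $D=D^\infty$ bundle by bundle. The correct expansion of $H$ is the *canonical model* $\mathcal A$.

## 3. Programs over hyper-terms

### 3.1. Equational programs

A *program* $(P,\mathbf f)$ consists of a principal function $\mathbf f$ and a finite set $P$ of equations $\mathbf h(p_1,\dots,p_l)=e$. Here $\mathbf h$ is not a constructor, the $p_i$ are built from constructors and variables, and no variable is repeated on the left. As usual, all variables of $e$ occur on the left. No two left sides have a common instance.

Every program contains the equations for the *destructors* $\pi_1,\dots,\pi_m$ and the *discriminator* $\delta$:

$$\pi_i(\mathbf c(x_1,\dots,x_r))=\begin{cases}x_i&i\le r\\ \mathbf c(x_1,\dots,x_r)&i>r,\end{cases}\qquad\quad\delta(\mathbf c_i(\vec y),x_1,\dots,x_k)=x_i.$$

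There can be no other equation for $\delta$, since it would overlap one of these.

A *deep-destructor* $\Pi$ is a possibly empty composition of destructors. For a node $\alpha$, let $\pi_\alpha$ be the one that follows the path to $\alpha$. Put

$$\mathbf c^o=\mathbf c(\mathtt o,\dots,\mathtt o),\qquad\Pi^o(x)=\delta(\Pi(x),\mathbf c_1^o,\dots,\mathbf c_k^o).$$

### 3.2. Operational semantics

The *diagram* $\Delta(v,t)$ of a hyper-term $t$ has a fresh constant $v_\alpha$ for each node $\alpha$, with $v_\varepsilon=v$. Its equations are

$$v_\alpha=\mathbf c(v_{\alpha1},\dots,v_{\alpha r}),\qquad\mathbf c\text{ the constructor of }t\text{ at }\alpha.$$

Write $\vdash$ for derivability in equational logic, and put

$$\Gamma_{\vec t}=P\cup\Delta(v^1,t_1)\cup\dots\cup\Delta(v^d,t_d).$$

**Definition 3.1.** The program $(P,\mathbf f)$ *computes* the partial function $g:H^d\rightharpoonup H$ when $g(\vec t)=q$ holds exactly if

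$$\Gamma_{\vec t},\ \Delta(u,q)\ \vdash\ \Pi^o(\mathbf f(\vec v))=\Pi^o(u)\quad\text{for every }\Pi.$$

A deep-destructor $\Pi$ leads to a node $\alpha$ of $q$, staying in place whenever an index exceeds the arity. Let $q(\Pi)$ be the constructor there. By induction on $\Pi$ one derives $\Pi(u)=u_\alpha$, and hence

$$P,\ \Delta(u,q)\ \vdash\ \Pi^o(u)=q(\Pi)^o.\tag{2}$$

**Remark (the repair).** In [6, Definition 3.1] the diagram consists only of the equations derived in (2). To see that these do not suffice, take constructors $\mathtt 0,\mathtt s$ and the program $\mathtt f(\mathtt 0)=\mathtt 0$, $\mathtt f(\mathtt sx)=\mathtt 0$. It maps numerals to numerals in every model.

Now extend $H$ by new elements $j,\mathtt sj,\mathtt{ss}j,\dots$, with $\pi_1(j)=j$ and $\delta(j,x,y)=x$. Then $j$ satisfies the weak diagram of $\mathtt 0$, while $\mathtt f(j)$ can be chosen freely. So no output is derivable for input $\mathtt 0$. A similar phenomenon for streams is noted in [2, §2]. Our diagram is that of [7], with one constant per node instead of one per tree.

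The condition on right-hand variables, tacit in [6], is also necessary. Without it, equations $\mathtt a=\mathtt h(y)$, $\mathtt h(\mathtt 0)=e$, $\mathtt h(\mathtt sx)=e'$ could force any closed equation $e=e'$. Forcing $\pi_1(\mathtt f)=\mathtt f$ and $\delta(\mathtt f,\mathtt 0,\mathtt{s0})=\mathtt 0$ would make a nullary $\mathtt f$ compute $\mathtt 0$, although it may denote the untyped element $j$.

### 3.3. Equations as rewrite rules

We orient all equations from left to right. The next lemma is a case of Rosen's theorem [9], proved by Takahashi's version [10] of the method of Tait and Martin-Löf.

**Lemma 3.2.** *Let $\Gamma$ consist of $P$ and diagrams with disjoint sets of constants. If $\Gamma\vdash e=e'$, then $e$ and $e'$ rewrite to a common term.*

*Proof.* Define parallel rewriting inductively: $x\Rightarrow x$; $\mathbf h(\vec e)\Rightarrow\mathbf h(\vec e\,')$ for any identifier $\mathbf h$ if $\vec e\Rightarrow\vec e\,'$; and $L\sigma\Rightarrow R\sigma'$ if $L=R$ is in $\Gamma$ and $\sigma\Rightarrow\sigma'$ at each variable. A term matches at most one left side. So we may define $x^*=x$, $(L\sigma)^*=R\sigma^*$, and otherwise $\mathbf h(\vec e)^*=\mathbf h(\vec e^{\,*})$.

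By induction on $e$, if $e\Rightarrow e'$ then $e'\Rightarrow e^*$. This is immediate unless $e=L\sigma$. In that case $e'$ is $R\sigma'$ or $L\sigma'$ with $\sigma\Rightarrow\sigma'$, because below its root $L$ has only constructors and unrepeated variables. By the induction hypothesis $\sigma'\Rightarrow\sigma^*$, so either way $e'\Rightarrow R\sigma^*$.

Thus $\Rightarrow$ has the diamond property, and having a common reduct is transitive. It is therefore a congruence containing all instances of $\Gamma$. ∎

## 4. Agreement of the two semantics

### 4.1. Decompositions

A hyper-term $t$ is a *decomposition* of an element $a$ of a structure if $\Delta(v,t)$ can be satisfied there with $v$ denoting $a$.

**Lemma 4.1.** *Let $\mathcal S$ be $\mathcal D$-correct. Every element that has a type has a decomposition. If $t$ is a decomposition of $a$, then $a\in D_{\mathcal S}$ iff $t\in D_{\mathcal A}$, for every type $D$.*

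*Proof.* Since types are fixpoints, a typed element is a constructor applied to typed elements. Iterating this gives a decomposition.

For the second claim, assume it for the earlier bundles. We show by induction on $n$ that $D^n(a)$ holds in $\mathcal S$ iff $D^n(t)$ holds in $\mathcal A$. This is trivial for $n=0$. For the step, write $t=\mathbf c(\vec t)$. Then $a=\mathbf c(\vec a)$, where $t_i$ is a decomposition of $a_i$, so the right side of (1) has the same truth value in both structures. Since $D=D^\infty$ in both, the claim follows. ∎

### 4.2. Canonicity

**Theorem 4.2 (Canonicity; [6, Theorem 4.7]).** *Let $(P,\mathbf f)$ compute $g:H^d\rightharpoonup H$, and let $D_1,\dots,D_d,E$ be types of $\mathcal D$. The following are equivalent.*

(i) *Whenever $t_i\in(D_i)_{\mathcal A}$ for all $i$, the value $g(\vec t)$ is defined and lies in $E_{\mathcal A}$.*

(ii) *Every $\mathcal D$-correct model of $P$ satisfies $\bigwedge_iD_i(x_i)\to E(\mathbf f(\vec x))$.*

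*Proof.* **(i) implies (ii).** Let $\mathcal S$ be a correct model of $P$, and let $a_i\in(D_i)_{\mathcal S}$. By Lemma 4.1, $a_i$ has a decomposition $t_i\in(D_i)_{\mathcal A}$. So $\mathcal S$ expands to a model of $\Gamma_{\vec t}$ in which $\vec v$ denotes $\vec a$. Let $q=g(\vec t)\in E_{\mathcal A}$. By Lemma 4.1 again, it suffices to show that $q$ is a decomposition of $b=\mathbf f(\vec a)$.

Let $\alpha$ be a node of $q$, with constructor $\mathbf c$. The term $\mathbf c^o$ is irreducible. So by Definition 3.1, (2) and Lemma 3.2,

$$\delta(\pi_\alpha(\mathbf f(\vec v)),\mathbf c_1^o,\dots,\mathbf c_k^o)\quad\text{rewrites to}\quad\mathbf c^o.$$

By the form of the equations for $\delta$, this requires $\pi_\alpha(\mathbf f(\vec v))$ to rewrite to some $\mathbf c(\vec e)$. No constant $u_\beta$ can arise along the way, so only $\Gamma_{\vec t}$ is used. Hence in $\mathcal S$ the element $b_\alpha=\pi_\alpha(b)$ lies in the range of $\mathbf c$. The destructor equations now give $b_\alpha=\mathbf c(b_{\alpha1},\dots,b_{\alpha r})$, as required.

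**(ii) implies (i).** Let $t_i\in(D_i)_{\mathcal A}$. Let $\mathcal M$ consist of the closed terms modulo equality derivable from $\Gamma_{\vec t}$. This is a model of $\Gamma_{\vec t}$. Its constructors are injective by the destructor equations. Their ranges are disjoint by Lemma 3.2, since rewriting never changes a constructor at the root. So $\mathcal M$ has a correct expansion.

There $v^i$ has decomposition $t_i$, and so has type $D_i$ by Lemma 4.1. By (ii), $\mathbf f(\vec v)$ has type $E$, and so has a decomposition $q\in E_{\mathcal A}$. By (2), each equation $\Pi^o(\mathbf f(\vec v))=q(\Pi)^o$ is true in $\mathcal M$, which means that it is derivable from $\Gamma_{\vec t}$. Together with (2), this gives $g(\vec t)=q$. ∎

## 5. Intrinsic theories

The *intrinsic theory* $\mathbf{IT}(\mathcal D)$ is a first-order theory in the constructors and types of $\mathcal D$. Its axioms are separation and the following, where $\vec\varphi$ ranges over tuples of formulas, possibly with parameters.

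- For an inductive bundle: *construction*, $\Phi[\vec D]\subseteq\vec D$; and *induction*, $\Phi[\vec\varphi]\subseteq\vec\varphi\to\vec D\subseteq\vec\varphi$.
- For a coinductive bundle: *deconstruction*, $\vec D\subseteq\Phi[\vec D]$; and *coinduction*, $\vec\varphi\subseteq\Phi[\vec\varphi]\to\vec\varphi\subseteq\vec D$.

Each of these is a conclusion of Lemma 2.1. To interpret the theory in arithmetic, we therefore need only define $D^n(x)$ with $n$ as a variable.

## 6. Proof theoretic strength

### 6.1. Coding hyper-terms

The theory $\mathbf{PRA}^*$ of [6] is arithmetic with symbols for the primitive recursive functions, quantified function variables, free functional variables, and induction for *all* formulas. Its only function-existence principle is explicit definition by terms. It is conservative over PA: let the function variables range over total computable functions, given by indices, and take the functionals to be constant. For standard facts on coding and on the arithmetical hierarchy, see [3, 4].

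Identify words with numbers. The *code* of a hyper-term is the function $x$ with $x(\alpha)=i$ if $\mathbf c_i$ stands at $\alpha$, and $x(\alpha)=0$ if $\alpha$ is not a node. Being a code is an arithmetical condition $\mathit{Htm}[x]$. The constructors, and the subtrees $x_\alpha=\lambda\beta.\,x(\alpha\beta)$, are given on codes by explicit definition. So, provably in $\mathbf{PRA}^*$, the codes with pointwise equality form a separated structure.

### 6.2. Defining the stages

We define formulas $D^\Box[x]$ bundle by bundle. Fix a bundle. An *$n$-typing* of $x$ is a set $w$ of pairs $(Q,\alpha)$, with $Q$ a type of this or an earlier bundle and $\alpha$ a word of length at most $n$, such that for every $(Q,\alpha)\in w$:

- if $Q$ is earlier, then $Q^\Box[x_\alpha]$;
- if $Q$ is in the bundle and $|\alpha|<n$, then $Q$ has a clause $\mathbf c_{x(\alpha)}(Q_1,\dots,Q_r)$ with $(Q_i,\alpha i)\in w$ for all $i\le r$;
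- if $Q$ is in the bundle and $|\alpha|=n$, then the bundle is coinductive.

Such a set is finite, and its numeric code is bounded primitive recursively in $n$. Let $D^n[x]$ say that some $n$-typing of $x$ contains $(D,\varepsilon)$. Let $D^\Box[x]$ be $\exists n\,D^n[x]$ for an inductive bundle and $\forall n\,D^n[x]$ for a coinductive one.

For any formula $\varphi$, obtain $\varphi^\Box$ by letting its variables range over codes, reading equality pointwise, and replacing each $D$ by $D^\Box$. Function variables occur here only applied to arguments, so the equality axioms are preserved.

### 6.3. Interpretability

Divide the list of bundles into maximal runs of the same kind. A type in the $\rho$-th run is called $\Sigma_\rho$ if it is inductive, and $\Pi_\rho$ if it is coinductive.

**Theorem 6.1 (cf. [6, 6.2–6.5]).**

(a) *If $\mathbf{IT}(\mathcal D)$ proves $\varphi[\vec x]$, then $\mathbf{PRA}^*$ proves $\mathit{Htm}[\vec x]\to\varphi^\Box[\vec x]$.*

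(b) *$\varphi$ holds of $\vec t$ in $\mathcal A$ iff $\varphi^\Box$ holds of their codes in the standard model.*

(c) *If $D$ is $\Sigma_\rho$ (respectively $\Pi_\rho$), then $D^\Box$ is equivalent to a $\Sigma^0_\rho$ (respectively $\Pi^0_\rho$) formula.*

*Proof.* (a) Argue in $\mathbf{PRA}^*$. By definition, $D^0[x]$ holds iff the bundle is coinductive. Next we check (1) for $x=\mathbf c(x_1,\dots,x_r)$. An $(n+1)$-typing $w$ of $x$ containing $(D,\varepsilon)$ supplies a clause $\mathbf c(\vec Q)$ of $D$. Then $\{(Q,\beta):(Q,i\beta)\in w\}$ is an $n$-typing of $x_i$ containing $(Q_i,\varepsilon)$. Conversely, given such a clause and such $n$-typings, prefix the addresses of the $i$-th by $i$, take the union, and add $(D,\varepsilon)$. For an earlier $Q_i$, such an $n$-typing exists iff $Q_i^\Box[x_i]$, as (1) requires.

The proof of Lemma 2.1 uses only these two facts, separation, and induction on $n$. It therefore goes through in $\mathbf{PRA}^*$, with arbitrary formulas for $\vec X$. This proves the translations of all the axioms in §5.

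(b) In the standard model, coding is an isomorphism from $H$ onto the structure of codes. By (1), the formulas $D^n$ define the stages. By Lemma 2.1 and induction on the bundles, $D^\Box$ therefore defines $D_{\mathcal A}$.

(c) Let $K$ be the class claimed for $D^\Box$. By induction on the bundles, every earlier $Q^\Box$ is in $K$. The formula $D^n[x]$ is built from these and from conditions primitive recursive in $x$, using $\wedge$, $\vee$ and bounded quantifiers. So it is in $K$. The final quantifier on $n$ is of the kind under which $K$ is closed. ∎

Program-functions may be added to the language and translated, as in [6], by free functional variables. One then assumes that these map codes to codes and respect pointwise equality. The proof is unchanged, since it never inspects the formulas $\vec\varphi$.

## 7. An application

The proof of Theorem 6.1(a) never requires an infinite tree to exist. If only proof theoretic strength is at issue, function variables can be dropped altogether.

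**Corollary 7.1.** *Every intrinsic theory $\mathbf{IT}(\mathcal D)$ is interpretable in PA itself.*

*Proof.* Let the variables range over numbers coding finite hyper-terms. Then $x(\alpha)$, the subtrees and the constructors are primitive recursive, and separation is provable in PA. The definitions of §6.2 and the proof of Theorem 6.1(a) apply as they stand. ∎
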